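\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}

\title{A Short Proof of the Local Lewy Theorem for $p$-Harmonic Functions
with Non-zero Gradient in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\keywords}[1]{\par\quad\textbf{Keywords:} #1}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
Li, Liu and Ma showed that a $p$-harmonic function without critical points in
a domain of $\mathbb R^3$ has non-zero Hessian determinant whenever its
gradient is a local homeomorphism. We give a short proof, for all
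$1<p<\infty$, from one direct computation for the Hessian determinant, the
maximum principle and the \L ojasiewicz inequalities. It needs no Legendre
transform, blow-up or monodromy argument, and it uses neither the
Lewy--Gleason--Wolff theorem nor the Gordan--Noether theorem.
\end{abstract}

\keywords{$p$-Laplace equation; Lewy theorem; Hessian determinant; maximum
principle.}

\section{Introduction}

A smooth one-to-one map can have a vanishing Jacobian. For the gradient of a
solution of an elliptic equation, one may ask whether the equation prevents
this. Lewy \cite{Lewy} showed that it does for harmonic functions of three
variables. Gleason and Wolff \cite{GW} extended his work to higher
dimensions: if the Hessian of a harmonic function in a domain has at most one
negative eigenvalue at each point, then its determinant vanishes either
everywhere or nowhere.

This paper concerns the same question for weak solutions of
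\begin{equation}\label{eq:plaplace}
        \diver\left(|Du|^{p-2}Du\right)=0,\qquad 1<p<\infty .
\end{equation}
Such a solution has a $C^{1,\alpha}_{\mathrm{loc}}$ representative
\cite{Lewis83,Tolksdorf}, which we always use. On the set where $Du\neq0$ it
is real analytic (see \cite{Lewis77}) and satisfies
\begin{equation}\label{eq:nondiv}
        \sum_{i,j}a_{ij}(Du)u_{ij}=0,\qquad
        a_{ij}(q)=\delta_{ij}+(p-2)\frac{q_iq_j}{|q|^2}.
\end{equation}
The matrix $a(q)=(a_{ij}(q))$ is positive definite, with eigenvalues
$1,1,p-1$.

Our aim is a simpler proof of the following theorem of Li, Liu and Ma
\cite{LLM}.

\begin{theorem}\label{thm:main}
Suppose that $1<p<\infty$ and that $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$
solves \eqref{eq:plaplace} weakly in a domain $\Omega\subset\mathbb R^3$,
with $|Du|>0$ in $\Omega$. Suppose also that $Du:\Omega\to Du(\Omega)$ is a
local homeomorphism. Then
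\[
        \det D^2u(x)\neq0\qquad\text{for all }x\in\Omega .
\]
Consequently $Du$ is a local diffeomorphism, and it is a diffeomorphism onto
$Du(\Omega)$ whenever it is injective on $\Omega$.
\end{theorem}

In \cite{LLM}, points where $D^2u$ has rank two are excluded by a partial
Legendre transform. At a point of rank zero, the leading Taylor polynomial is
classified by means of the Gleason--Wolff and Gordan--Noether theorems, and a
monodromy argument then contradicts injectivity. Liu and Shi \cite{LiuShi}
extended the result to all smooth positive definite $a(q)$, using the same
steps together with unique continuation.

We work instead with $J=\det D^2u$ itself. The terms of
$\sum a_{ij}(Du)J_{ij}$ that are quadratic in $D^3u$ can be written as a sum
of three products, and this gives two differential inequalities at once. The
first yields a strong maximum principle for $J$ on the set where
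$D^2u\neq0$, so $J$ can vanish only where the whole Hessian does. Such points
are isolated, because an analytic map is locally constant on the zero set of
its differential, while $Du$ is locally injective. The second inequality says
that $\log|J|$ is a supersolution. At an isolated zero of $J$ its singularity
would be only logarithmic, and in three dimensions a radial barrier shows
that this is impossible.

Several ideas are borrowed. For $p=2$, the superharmonicity of $\log|J|$ is
due to Gleason and Wolff \cite[Theorem~A]{GW}; see also \cite{AM,LiShi}. No
novelty is claimed for the harmonic case of our computation. The use of the
degree to fix the sign of $J$, followed by the strong maximum principle, is as
in \cite{LLM}, where Lemma~4.2 gives a counterpart of our first inequality in
Legendre coordinates. Inequalities of that form are familiar from the constant
rank method of Caffarelli and Friedman \cite{CF}. The barrier argument is the
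classical one for removable singularities. What we add is the direct
derivation of both inequalities for \eqref{eq:nondiv}, and the reduction of
the rank zero case to an isolated zero of $J$. The proof works for every real
analytic positive definite $a(q)$. It uses analyticity in Section~5, so it
does not cover the merely smooth coefficients of \cite{LiuShi}.

The plan of the paper is this. Section~2 states the standard facts that we
need, and Section~3 proves the two inequalities. Section~4 treats singular
Hessians of positive rank, and Section~5 those of rank zero.
Theorem~\ref{thm:main} is deduced in Section~6.

\section{Preliminaries and basic facts}

We begin with the two \L ojasiewicz inequalities; see
\cite[Proposition~6.8 and Theorem~6.4]{BM}.

\begin{theorem}\label{thm:Loj}
Let $f$ be real analytic near $0\in\mathbb R^n$, with $f(0)=0$.
\begin{enumerate}
\item[(i)] There are $C>0$ and $\theta\in(0,1)$ such that
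$|f|^\theta\leq C|Df|$ near $0$.
\item[(ii)] If $0$ is an isolated zero of $f$, there are $c,N>0$ such that
$|f(x)|\geq c|x|^N$ near $0$.
\end{enumerate}
\end{theorem}

Hopf's strong maximum principle will be used in the following form.

\begin{theorem}\label{thm:Hopf}
Let $(A_{ij})$ be continuous and positive definite on the closure of a ball
$B$. Let $v\in C^2(B)$ satisfy $v\geq0$ and
$\sum A_{ij}v_{ij}\leq C(v+|Dv|)$ for some $C>0$. If $v$ has a zero in $B$,
then $v\equiv0$.
\end{theorem}

This is \cite[Theorem~3.5]{GT} for the operator
$\sum A_{ij}\partial_{ij}-C\nu\cdot D-C$, where $\nu=Dv/|Dv|$ if $Dv\neq0$
and $\nu=0$ otherwise.

\begin{lemma}\label{lem:sign}
Let $B\subset\mathbb R^3$ be a ball, and let $F:\overline B\to\mathbb R^3$ be
smooth and injective. Then $\det DF$ does not change sign in $B$, and it does
not vanish identically in $B$.
\end{lemma}

\begin{proof}
The set $F(B)$ is connected and disjoint from $F(\partial B)$, so the Brouwer
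degree $\deg(F,B,F(x))$ is the same for all $x\in B$. When $\det DF(x)\neq0$,
this degree equals $\sgn\det DF(x)$, since $x$ is the only preimage of
$F(x)$. This proves the first claim.

Near a point of $B$ where the rank of $DF$ is largest, that rank is constant.
If it were less than three, the rank theorem of calculus would make $F$
constant along a curve. This proves the second claim.
\end{proof}

\section{Two inequalities for the Hessian determinant}

From now on $u$ is a real analytic solution of \eqref{eq:nondiv} in $\Omega$
with $|Du|>0$, and we write
\[
        J=\det D^2u,\qquad \cL f=\sum_{i,j}a_{ij}(Du)f_{ij}.
\]
Injectivity of $Du$ is not assumed in this section. There is no summation
convention.

\begin{lemma}\label{lem:key}
Let $K\subset\Omega$ be compact. For some constant $C$ the following hold.
\begin{enumerate}
\item[(i)] If $D^2u\neq0$ at every point of $K$, then
\begin{equation}\label{eq:first}
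        |\cL J|\leq C\bigl(|J|+|DJ|\bigr)\qquad\text{on }K .
\end{equation}
\item[(ii)] With no such restriction on $K$,
\begin{equation}\label{eq:second}
        \cL\log|J|\leq C\bigl(1+\bigl|D\log|J|\bigr|\bigr)
        \qquad\text{on }K\cap\{J\neq0\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in K$ and put $A=a(Du(x_0))$. Let $T=A^{1/2}R$, where the orthogonal
matrix $R$ diagonalizes $A^{1/2}D^2u(x_0)A^{1/2}$. The function
$z\mapsto u(x_0+Tz)$ solves an equation of the same form as
\eqref{eq:nondiv}, with coefficient matrix
$T^{-1}a(T^{-\top}q)T^{-\top}$. This change of variables preserves $\cL$ and
multiplies $J$ by the constant $\det A$. Since $T$ and $T^{-1}$ are bounded
independently of $x_0$, it suffices to prove the inequalities at $x_0$ when
\[
        a(Du(x_0))=I,\qquad D^2u(x_0)=\diag(\lambda_1,\lambda_2,\lambda_3).
\]
The equation then gives $\lambda_1+\lambda_2+\lambda_3=0$. The derivatives of
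$u$ and $a$ that occur below are bounded independently of $x_0\in K$, and so
are the constants implied by $O(\cdot)$.

Given an index $k$, let $i,j$ denote the other two indices. At $x_0$ set
\[
        \mu_k=\lambda_i\lambda_j,\qquad
        \alpha_k=\tfrac12\left(u_{kkk}-u_{iik}-u_{jjk}\right),\qquad
        \beta_k=\lambda_ju_{iik}+\lambda_iu_{jjk},
\]
and note that $\lambda_k\mu_k=J$. We claim that at $x_0$
\begin{align}
        \mu_k\alpha_k+\lambda_k\beta_k&=J_k+O(|J|),\label{eq:DJ}\\
        \cL J&=4\sum_k\alpha_k\beta_k+O(|J|+|DJ|).\label{eq:LJ}
\end{align}

Differentiating the determinant at a diagonal matrix gives, for each $m$,
\begin{equation}\label{eq:det}
        J_m=\sum_k\mu_ku_{kkm},\qquad
        J_{mm}=\sum_k\mu_ku_{kkmm}
        +2\sum_k\lambda_k\left(u_{iim}u_{jjm}-u_{ijm}^2\right).
\end{equation}
Write $a_{rs,m}=(\partial a_{rs}/\partial q_m)(Du)$ and
$b_m=\sum_{r,s}a_{rs,m}u_{rs}$. Differentiating the equation once and then
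twice in $x_k$, we find
\[
        \cL u_k+b\cdot Du_k=0,\qquad
        \cL u_{kk}+b\cdot Du_{kk}
        =-\sum_m u_{mk}\Bigl(\partial_kb_m+\sum_{r,s}a_{rs,m}u_{rsk}\Bigr).
\]
At $x_0$ we have $\cL=\Delta$ and $u_{mk}=\lambda_k\delta_{mk}$, so
\begin{equation}\label{eq:diff}
        \Delta u_k=O(|\lambda_k|),\qquad
        \Delta u_{kk}=-b\cdot Du_{kk}+O(|\lambda_k|).
\end{equation}
In particular
$\alpha_k=u_{kkk}-\frac12\Delta u_k=u_{kkk}+O(|\lambda_k|)$. The first
formula in \eqref{eq:det} reads $J_k=\mu_ku_{kkk}+\lambda_k\beta_k$, and
\eqref{eq:DJ} follows.

Next sum the second formula in \eqref{eq:det} over $m$. By \eqref{eq:diff},
$\sum_k\mu_k\Delta u_{kk}=-b\cdot DJ+O(|J|)$. Hence
$\cL J=2S+O(|J|+|DJ|)$, where
\[
        S=\sum_k\lambda_k\Bigl[u_{iik}u_{jjk}-u_{123}^2
        +u_{jji}(u_{iii}-u_{jji})+u_{iij}(u_{jjj}-u_{iij})\Bigr].
\]
The terms with $u_{123}^2$ cancel because $\sum_k\lambda_k=0$. In the first
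term we substitute $\lambda_k=-\lambda_i-\lambda_j$. The last two terms form
a sum over all six orderings of the indices, so they may be relabelled. This
gives
\begin{align*}
        S&=\sum_k\Bigl[-(\lambda_i+\lambda_j)u_{iik}u_{jjk}
        +\lambda_ju_{iik}(u_{kkk}-u_{iik})
        +\lambda_iu_{jjk}(u_{kkk}-u_{jjk})\Bigr]\\
        &=\sum_k\left(u_{kkk}-u_{iik}-u_{jjk}\right)
        \left(\lambda_ju_{iik}+\lambda_iu_{jjk}\right)
        =2\sum_k\alpha_k\beta_k ,
\end{align*}
which proves \eqref{eq:LJ}.

To prove (i), observe that \eqref{eq:DJ} implies
\[
        (\lambda_k^2+\mu_k^2)\,\alpha_k\beta_k
        =(\lambda_k\alpha_k+\mu_k\beta_k)(\mu_k\alpha_k+\lambda_k\beta_k)
        -J(\alpha_k^2+\beta_k^2)=O(|J|+|DJ|).
\]
On the plane $\lambda_1+\lambda_2+\lambda_3=0$, the function
$\lambda_k^2+\mu_k^2$ vanishes only at the origin. Under the hypothesis of
(i), the point $(\lambda_1,\lambda_2,\lambda_3)$ stays in a compact subset of
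this plane that avoids the origin. So $\lambda_k^2+\mu_k^2$ has a positive
lower bound, and \eqref{eq:LJ} gives \eqref{eq:first}.

To prove (ii), use \eqref{eq:DJ} again:
\[
        4J\alpha_k\beta_k=4(\mu_k\alpha_k)(\lambda_k\beta_k)
        \leq(\mu_k\alpha_k+\lambda_k\beta_k)^2
        \leq J_k^2+C|J|\bigl(|J|+|DJ|\bigr).
\]
Together with \eqref{eq:LJ}, this yields
$J\cL J-|DJ|^2\leq C|J|(|J|+|DJ|)$ at $x_0$. If $J(x_0)\neq0$, the left side
equals $J^2\cL\log|J|$ there, and \eqref{eq:second} follows.
\end{proof}

\section{The positive rank case}

Ranks one and two are treated together.

\begin{proposition}\label{prop:positive}
Assume that $Du$ is locally injective. If $J(x_0)=0$, then $D^2u(x_0)=0$.
\end{proposition}

\begin{proof}
Suppose that $D^2u(x_0)\neq0$. Choose a ball $B\Subset\Omega$ centred at
$x_0$ such that, on $\overline B$, the map $Du$ is injective and $D^2u$ is
nowhere zero. By Lemma~\ref{lem:sign}, one of the functions $v=\pm J$ is
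non-negative in $B$ and not identically zero. By \eqref{eq:first},
$\cL v\leq C(v+|Dv|)$ in $B$. Since $v(x_0)=0$, this contradicts
Theorem~\ref{thm:Hopf}.
\end{proof}

\section{The rank zero case}

The next lemma does not require injectivity.

\begin{lemma}\label{lem:isolated}
The function $J$ has no isolated zero in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that it has one. After an affine change of variables as in
Section~3, we may assume that this zero is the origin and that
$a(Du(x))=I+O(|x|)$. Put $v=\log|J|$. By \eqref{eq:second} and
Theorem~\ref{thm:Loj}(ii), there are $C_0,N,\rho>0$ such that $J\neq0$ and
\begin{equation}\label{eq:v}
        \cL v\leq C_0(1+|Dv|),\qquad v\geq N\log|x|-C_0
        \qquad\text{for }0<|x|\leq\rho .
\end{equation}

For $\varepsilon>0$ let $h(x)=\varepsilon|x|^{-1/2}-|x|$. In
$\mathbb R^3\setminus\{0\}$ we have
\[
        |Dh|=\frac{\varepsilon}{2}|x|^{-3/2}+1,\qquad
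        \Delta h=-\frac{\varepsilon}{4}|x|^{-5/2}-\frac{2}{|x|}
        \leq-\frac{|Dh|}{2|x|},\qquad
        |D^2h|\leq\frac{3|Dh|}{|x|}.
\]
Therefore $\cL h\leq\bigl(C_1-\frac1{2|x|}\bigr)|Dh|$ for $0<|x|\leq\rho$,
with $C_1$ independent of $\varepsilon$. Since $|Dh|\geq1$, we can decrease
$\rho$, independently of $\varepsilon$, so that
\begin{equation}\label{eq:h}
        \cL h<-C_0(1+|Dh|)\qquad\text{for }0<|x|\leq\rho .
\end{equation}

By the lower bound in \eqref{eq:v}, $v+h\to+\infty$ as $x\to0$. Thus $v+h$
attains its minimum over $\{0<|x|\leq\rho\}$. At an interior minimum we would
have $|Dv|=|Dh|$ and $\cL(v+h)\geq0$, which \eqref{eq:v} and \eqref{eq:h}
forbid. So the minimum is attained on $|x|=\rho$, and
\[
        v(x)+\varepsilon|x|^{-1/2}\geq v(x)+h(x)\geq\min_{|y|=\rho}v(y)-\rho
        \qquad\text{for }0<|x|\leq\rho .
\]
Letting $\varepsilon\to0$ shows that $v=\log|J|$ is bounded below near the
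origin. This is impossible, since $J$ is continuous and $J(0)=0$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $Du$ is locally injective, then $D^2u(x_0)\neq0$ for every $x_0\in\Omega$.
\end{proposition}

\begin{proof}
Suppose that $D^2u(x_0)=0$, so that $J(x_0)=0$. Let $x$ be any zero of $J$
sufficiently close to $x_0$. By Proposition~\ref{prop:positive},
$Du_k(x)=0$ for $k=1,2,3$. Theorem~\ref{thm:Loj}(i), applied at $x_0$ to the
three functions $u_k-u_k(x_0)$, now gives $Du(x)=Du(x_0)$. Local injectivity
forces $x=x_0$. Thus $x_0$ is an isolated zero of $J$, contrary to
Lemma~\ref{lem:isolated}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|Du|>0$, the function $u$ is a real analytic solution of
\eqref{eq:nondiv}. Being a local homeomorphism, $Du$ is locally injective. At
a zero of $J$ the Hessian would vanish by Proposition~\ref{prop:positive},
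and Proposition~\ref{prop:zero} rules this out. Hence $\det D^2u\neq0$
throughout $\Omega$.

By the inverse function theorem, $Du$ is a local diffeomorphism and
$Du(\Omega)$ is open. When $Du$ is injective on $\Omega$, its inverse
coincides near each point with a smooth local inverse, so
$Du:\Omega\to Du(\Omega)$ is a diffeomorphism.
\end{proof}

\end{document}
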